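\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dto}{\stackrel{D}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Tracy--Widom limits without a fourth moment]{Tracy--Widom limits without a fourth moment, and the phase diagram for the largest sample covariance eigenvalues of heavy-tailed linear processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the rows of a $p\times n$ matrix $X$ be independent copies of a linear process whose noise is regularly varying with index $\alpha\in(2,4)$ and whose spectral density has nondegenerate maxima. Let $n\to\infty$ and $p/n\to\infty$. Although the fourth moment is infinite, the largest eigenvalues of $XX^\T$ have Tracy--Widom fluctuations, of order $p^{5/9}n^{-2/9}$, provided that $p=o(n^4)$ and the largest squared noise variable is of smaller order than $n^{1/3}p^{2/3}$. For $p=n^\beta$ with $1<\beta<4$, the critical tail index is therefore $6(\beta+1)/(2\beta+1)$ rather than $4$. If the spectral density is maximal only at zero, we show that the two conditions are also necessary, and we find the limit laws at all remaining growth rates. They include Fr\'echet laws with indices $\alpha/2$ and $\alpha/4$, Gaussian laws and stable laws. Four phases meet at $\alpha=10/3$, $\beta=4$, where the limit is the spectrum of a Schr\"odinger operator with a stable noise potential, perturbed by an infinite GOE matrix.
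\end{abstract}

\keywords{Sample covariance matrix, heavy tails, linear process, largest eigenvalue, Tracy--Widom distribution, phase transition, random Schr\"odinger operator}
\subjclass[2020]{60B20, 60G70, 62H25, 62M10}

\maketitle

\section{Introduction}

Principal component analysis of a $p\times n$ data matrix $X$ rests on the largest eigenvalues $\lambda_{(1)}\ge\lambda_{(2)}\ge\dots$ of $XX^\T$. Data are often heavy-tailed and dependent, and the two dimensions may be of very different size. One would like to know the limit law of these eigenvalues when all three features are present.

For iid entries and $p/n\to\gamma\in(0,\infty)$, the fourth moment decides the answer. Gaussian entries give the \emph{Tracy--Widom law} (Johnstone \cite{Jo}). Ding and Yang \cite{DY}, following Lee and Yin \cite{LY}, showed that this law holds exactly when $x^4P(|X_{11}|>x)\to0$. Regularly varying entries with index $\alpha<4$ lead to a Poisson process and a \emph{Fr\'echet law} with index $\alpha/2$ \cite{So,ABP}. At $\alpha=4$ one finds a deformed Fr\'echet law \cite{Di,Ha}. For light tails and a regular spectral edge, the Tracy--Widom law extends to general population covariances \cite{EK,LS,KY} and to vectors with concentrated quadratic forms \cite{CL}. At the \emph{smallest} eigenvalue it can survive an infinite fourth moment \cite{BLX}.

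Davis, Pfaffel and Stelzer \cite{DPS} combined heavy tails with dependence. In their model the rows of $X$ are independent copies of a linear process. They obtained a Poisson limit for $\alpha\in(0,4)$, under a growth condition which for $\alpha>2$ forces $p=o(\sqrt n)$. Later work treats linear fields and more general growth rates \cite{DMP,DHMX,HM21}, the iid case at general growth rates \cite{HM17}, and $m$-dependent fields with $p$ proportional to $n$ \cite{BCHJ}. All of these papers find Poisson or Poisson cluster limits.

These results do not settle the case where the variance is finite and $p$ is much larger than $n$. If $p=n^\beta$ with $\beta>1$ and $\alpha>2+2/\beta$, the mean of $X^\T X$ dominates its fluctuations, and the existing theory describes the centered matrix $X^\T X-EX^\T X$. For iid entries, centering merely shifts the eigenvalues. For a linear process the mean is a Toeplitz matrix which does not commute with the fluctuations. The spectrum of the centered matrix then does not determine the variances of the principal components.

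We determine the limits of the eigenvalues themselves in the model of \cite{DPS}, for $\alpha\in(2,4)$ and any rate $p/n\to\infty$. The fourth moment turns out not to be the dividing line. Our main result is that the Tracy--Widom law holds, under a sharp condition, for tail indices down to $10/3$. Around this region we find four further phases, and we identify the limits on the boundaries between them.

The Tracy--Widom theorems quoted above do not apply here, because $p/n$ diverges, the spectral edge degenerates and the fourth moment is infinite. We use two comparison arguments instead, and neither needs a local law. They draw on several earlier ideas: the replacement of whole rows by Gaussian ones \cite{PY}, moment matching \cite{TV}, the deformation of the population covariance into the identity \cite{LS}, and the control of a resolvent under a rank one update combined with a shift \cite{SV}.

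Section 2 contains the results and Section 3 their proofs.

\section{Main results on the largest eigenvalues when $p/n\to\infty$}

\subsection{The limit theorems}

Let $(Z_{it})$ be iid copies of a random variable $Z$ with $EZ=0$ and $EZ^2=1$. We assume that, for some $\alpha\in(2,4)$ and a normalizing sequence $(a_n)$,
\begin{equation}\label{rv}
nP(|Z|>a_nx)\to x^{-\alpha},\qquad x>0.
\end{equation}
The $p\times n$ data matrix has the entries
\begin{equation}\label{model}
X_{it}=\sum_{j\in\Z}c_jZ_{i,t-j},\qquad\text{where }\sum_j|j|^3|c_j|<\infty .
\end{equation}
Put $f(\theta)=|\sum_jc_je^{ij\theta}|^2$ and scale the coefficients so that $\max f=1$. We assume that the maximum is attained at finitely many points $\theta_j\in\R/2\pi\Z$, with $f''(\theta_j)<0$. Define $\kappa>0$ and the function $I$ by
\[
\kappa^{-1/2}=\sum_j\big(|f''(\theta_j)|/2\big)^{-1/2},\qquad
I(\mu)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{f(\theta)}{\mu-f(\theta)}\,d\theta,\quad\mu>1 .
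\]
Then $I(\mu)\sim(4\kappa(\mu-1))^{-1/2}$ as $\mu\downarrow1$. For $w>0$ let $\Theta(w)>1$ be the solution of $wI(\Theta(w))=1$. It satisfies
\begin{equation}\label{Theta}
\Theta(w)-1\sim\frac{w^2}{4\kappa}\quad(w\to0),\qquad \Theta(w)\sim w\sum_jc_j^2\quad(w\to\infty).
\end{equation}

Throughout, $n\to\infty$ and $p=p_n$ satisfies $p/n\to\infty$. No upper bound on $p$ is imposed. The limit is selected by the relative size of the three numbers
\[
v=\frac{a_{np}^2}{p},\qquad \tau=\Big(\frac np\Big)^{1/3},\qquad \frac1n .
\]
Every convergence statement about $\lambda_{(j)}$ holds jointly in $j=1,\dots,k$, for each fixed $k$.

Let $x_1\ge x_2\ge\dots$ be the eigenvalues of $YY^\T$, where $Y$ is a $p\times M$ matrix of iid real standard Gaussians. By \cite[Theorem 1.4]{RRV}, whenever $p\ge M\to\infty$,
\begin{equation}\label{white}
\frac{x_j-(\sqrt p+\sqrt M)^2}{(\sqrt p+\sqrt M)(p^{-1/2}+M^{-1/2})^{1/3}}\dto \mathrm{TW}_j
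\end{equation}
jointly in $j\le k$, where $\mathrm{TW}_1$ has the Tracy--Widom law of the GOE. We take \eqref{white} as the definition of $(\mathrm{TW}_j)$.

\begin{theorem}\label{thTW}
Suppose that $n\tau\to\infty$ and $v/\tau\to0$, that is,
\begin{equation}\label{cond}
p=o(n^4)\qquad\text{and}\qquad a_{np}^2=o(n^{1/3}p^{2/3}).
\end{equation}
Then
\[
\frac{\lambda_{(j)}-\min_{\mu>1}\mu\,\big(p+nI(\mu)\big)}{(27\kappa/4)^{1/9}\,p^{5/9}\,n^{-2/9}}\dto \mathrm{TW}_j .
\]
\end{theorem}

When $v$ is the largest of the three numbers, single noise variables determine the limit. Let $\Gamma_1<\Gamma_2<\dots$ be the points of a unit rate Poisson process on $(0,\infty)$.

\begin{theorem}\label{thP}
Suppose that $nv\to\infty$ and $\tau/v\to t\in[0,\infty)$.
\begin{enumerate}
\item[(i)] If $v\to\infty$, then $a_{np}^{-2}\lambda_{(j)}\dto\Gamma_j^{-2/\alpha}\sum_lc_l^2$.
\item[(ii)] If $v\to v_0\in(0,\infty)$, then $p^{-1}\lambda_{(j)}\dto\Theta(v_0\Gamma_j^{-2/\alpha})$.
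\item[(iii)] If $v\to0$, then
\[
\frac{p\,(\lambda_{(j)}-p)}{a_{np}^4}\dto\min\Big\{\frac{x^2}{4\kappa}+\frac{t^3}x:\ x\ge\Gamma_j^{-2/\alpha}\Big\}.
\]
For $t=0$ the limit is $\Gamma_j^{-4/\alpha}/(4\kappa)$.
\end{enumerate}
\end{theorem}

Part (i) is the limit found in \cite{DPS}. Under regular growth conditions on $p$ it is essentially contained in \cite{DHMX,HM21}.

It remains to treat the case where $nv$ and $n\tau$ are bounded. Let $L$ be the mean zero $\alpha/2$-stable L\'evy process without negative jumps whose L\'evy measure gives mass $x^{-\alpha/2}$ to $(x,\infty)$. Let $(G_{kl})_{k,l\ge1}$ be an infinite GOE matrix independent of $L$. Thus $G$ is symmetric, with independent $N(0,1+\delta_{kl})$ entries for $k\le l$. Put $\phi_k(x)=\sqrt2\sin(k\pi x)$. For $\gamma_1,\gamma_2\ge0$ we consider
\[
\mathcal H=-\kappa\frac{d^2}{dx^2}-\gamma_1L'(x)-\gamma_2G
\]
on $[0,1]$ with Dirichlet boundary conditions. Precisely, $\mathcal H$ is defined by the quadratic form on $H^1_0(0,1)$ whose matrix in the basis $(\phi_k)$ is
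\[
\kappa\pi^2k^2\delta_{kl}-\gamma_1\int_0^1\phi_k\phi_l\,dL-\gamma_2G_{kl}.
\]
We show in Section \ref{secOp} that $\mathcal H$ is almost surely self-adjoint with discrete spectrum $e_1\le e_2\le\dots$. Let $\sigma_1\ge\dots\ge\sigma_n$ be the eigenvalues of the covariance matrix $\Sigma$ of a row of $X$.

\begin{theorem}\label{thOp}
Assume that $f$ is maximal only at $\theta=0$. Suppose that $nv\to\gamma_1$ and $n^2/\sqrt p\to\gamma_2$, where $\gamma_1,\gamma_2\in[0,\infty)$.
\begin{enumerate}
\item[(i)] We have $n^2(1-\lambda_{(j)}/p)\dto e_j$.
\item[(ii)] If $\gamma_1=\gamma_2=0$ and $a_{np}^2/(a_{np}^2+n\sqrt p)\to\vartheta\in[0,1]$, then
\[
\frac{\lambda_{(j)}-p\sigma_j}{a_{np}^2/n+\sqrt p}\dto\vartheta\int_0^1\phi_j^2\,dL+(1-\vartheta)G_{jj}.
\]
\end{enumerate}
\end{theorem}

Since $n^2/\sqrt p=(n\tau)^{3/2}$, every sequence with $p/n\to\infty$ has a subsequence which satisfies the growth conditions of one of the three theorems. This yields a converse to Theorem \ref{thTW}.

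\begin{corollary}\label{cor}
Assume that $f$ is maximal only at $\theta=0$. There exist constants $A_n>0$ and $B_n$ with $(\lambda_{(1)}-B_n)/A_n\dto\mathrm{TW}_1$ if and only if \eqref{cond} holds.
\end{corollary}

\subsection{Examples and discussion}

After scaling, all results apply to an AR(1) process with coefficient $\varphi\in(0,1)$, for which $\kappa=\varphi/(1-\varphi)^2$, and to an MA(1) process with coefficient $\varphi>0$, for which $\kappa=\varphi/(1+\varphi)^2$. Theorems \ref{thTW} and \ref{thP} apply to every stationary ARMA process whose spectral maxima are nondegenerate. They do not apply to iid entries, where $f$ is constant.

For $p\sim n^\beta$ with $\beta>1$, the limit law of $\lambda_{(1)}$ is as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
 & 2<\alpha\le10/3 & 10/3<\alpha<4\\ \hline
\text{Fr\'echet, index }\alpha/2 & \beta<\frac2{\alpha-2} & \beta<\frac2{\alpha-2}\\
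\text{Fr\'echet, index }\alpha/4 & \frac2{\alpha-2}<\beta<\frac{\alpha+2}{\alpha-2} & \frac2{\alpha-2}<\beta<\frac{6-\alpha}{2\alpha-6}\\
\text{Tracy--Widom} & \text{none} & \frac{6-\alpha}{2\alpha-6}<\beta<4\\
\text{Gaussian} & \text{none} & 4<\beta<\frac{2\alpha-4}{4-\alpha}\\
\text{stable, index }\alpha/2 & \beta>\frac{\alpha+2}{\alpha-2} & \beta>\frac{2\alpha-4}{4-\alpha}
\end{array}
\]
For $\alpha=7/2$ all five laws occur, with transitions at $\beta=4/3$, $5/2$, $4$ and $6$. For Pareto tails with $\alpha=10/3$ and $\beta=4$, both $\gamma_1$ and $\gamma_2$ are positive.

The following heuristic explains the table. A noise variable with $Z^2=pw$ acts on $\Sigma$ as a point potential of strength $w$. In one dimension any such potential creates a bound state, whose energy is quadratic in $w$ when $w$ is small \cite{Si}. This halves the Fr\'echet index. The bound state has width $1/w$, so it fits into the sample only if $nw$ is large. It separates from the remaining sample eigenvalues only if $w>(2\kappa)^{1/3}\tau$, which is a transition of the type found in \cite{BBP}. For iid entries the corresponding threshold is of order $(n/p)^{1/2}$, which is much smaller than $\tau$. Serial dependence thus shields the spectral edge from large observations. Schr\"odinger operators whose potential is the derivative of a jump process go back to Frisch and Lloyd \cite{FL}.

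\subsection{Extension to general covariance matrices}\label{secGen}

The proof of Theorem \ref{thTW} makes little use of stationarity. Let $C$ be a deterministic $n\times n'$ matrix with $n'\le p$, $\|C\|\le1$ and $\|C\|\to1$. Let the rows of $X$ be independent copies of $Cz$. Here $z\in\R^{n'}$ has iid coordinates with mean zero and variance one, whose law may depend on $n$. Write $\sigma_1\ge\dots\ge\sigma_n$ for the eigenvalues of $\Sigma=CC^\T$, and put
\[
K_\mu=C^\T(\mu-\Sigma)^{-1}C,\qquad\mu>\sigma_1 .
\]
Define $\mu_*>\sigma_1$ and $b_1\ge\dots\ge b_n$ by
\begin{equation}\label{crit}
\sum_k\frac{\sigma_k^2}{(\mu_*-\sigma_k)^2}=p,\qquad b_k=\frac{\mu_*\sigma_k}{\mu_*-\sigma_k}.
\end{equation}

\begin{theorem}\label{thGen}
Suppose that $p/n\to\infty$, that $E|z_1|^3$ is bounded, and that
\begin{equation}\label{gencond}
\frac{b_1^3}{\sum_kb_k^3}\to0,\qquad\frac{Ez_1^4}{p}\sum_{u}K_{\mu_*}(u,u)^2\to0 .
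\end{equation}
Then $\big(\lambda_{(j)}-p\mu_*-\sum_kb_k\big)\big/\big(\sum_kb_k^3\big)^{1/3}\dto\mathrm{TW}_j$.
\end{theorem}

\section{Proofs and auxiliary results}

Section \ref{secToep} collects estimates for Toeplitz matrices. Section \ref{secComp} compares general noise with Gaussian noise, and Section \ref{secGauss} compares the Gaussian model with a white Wishart matrix. The theorems are then proved in Sections \ref{secTW}--\ref{secOp}.

We work with $S=p^{-1}X^\T X$, whose nonzero eigenvalues are those of $p^{-1}XX^\T$. Scalars are identified with multiples of the identity matrix, and symmetric matrices are ordered as quadratic forms. We write $\|\cdot\|_F$ for the Hilbert--Schmidt norm, and $\lesssim$ for an inequality up to a constant which does not depend on $n$. In the setting of Section \ref{secGen} we put
\[
\lambda_*=\mu_*+\frac1p\sum_kb_k,\qquad s=\frac1p\Big(\sum_kb_k^3\Big)^{1/3},\qquad\eps_k=\frac{b_k}{ps}.
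\]
Thus $\sum_k\eps_k^3=1$, and the first condition in \eqref{gencond} says that $\eps_1\to0$. The convex function $\mu(1+p^{-1}\tr K_\mu)$ attains its minimum $\lambda_*$ at $\mu_*$. From \eqref{crit} and H\"older's inequality we get
\begin{equation}\label{basic}
\sum_kb_k^2=p\mu_*^2,\qquad\mu_*\to1,\qquad\lambda_*\to1,\qquad s\to0,\qquad p\,(ps)^{-3}\lesssim\sqrt{n/p}\to0 .
\end{equation}

\subsection{Estimates for Toeplitz matrices}\label{secToep}

In the model \eqref{model}, let $C$ be the matrix with columns $w_u=(c_{t-u})_{1\le t\le n}$, $u\in\Z$. Then $\Sigma=CC^\T$, and we define $K_\mu$ as above.

\begin{lemma}\label{lemK}
Let $\mu>1$ and $q=\min\{1,\sqrt{\mu-1}\}$. Then $K_\mu(u,u)\le I(\mu)$ for all $u$, and, uniformly in $\mu$,
\[
\big(n-O(1/q)\big)I(\mu)\le\sum_{u=1}^nK_\mu(u,u)\le\tr K_\mu\le nI(\mu).
\]
\end{lemma}

\begin{proof}
The matrix $\Sigma$ is the compression to $\{1,\dots,n\}$ of the convolution operator $F$ on $\ell^2(\Z)$ with symbol $f$. Let $\bar w_u=(c_{t-u})_{t\in\Z}$ and $x_u=(\mu-F)^{-1}\bar w_u$. The $x_u$ are translates of $x_0$, and Fourier transformation gives
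\[
\langle\bar w_u,x_u\rangle=I(\mu),\qquad\|x_0\|_2^2\le\frac{I(\mu)}{\mu-1},\qquad\|x_0\|_\infty\le\frac{1+I(\mu)}\mu\lesssim I(\mu).
\]
With $x$ ranging over the vectors supported in $\{1,\dots,n\}$, we have
\[
K_\mu(u,u)=\max_x\big\{2\langle\bar w_u,x\rangle-\langle x,(\mu-F)x\rangle\big\}
=I(\mu)-\min_x\langle x_u-x,(\mu-F)(x_u-x)\rangle .
\]
This proves the first claim. In the same way, the diagonal entries of $(\mu-\Sigma)^{-1}$ are at most $(1+I(\mu))/\mu$. Hence $\tr K_\mu=\mu\tr(\mu-\Sigma)^{-1}-n\le nI(\mu)$.

For the lower bound take $x=(1-\eta)x_u$, where $\eta_t=(1-q\,\mathrm{dist}(t,\Z\setminus[1,n]))_+$. Then
\[
\langle\eta x_u,(\mu-F)\eta x_u\rangle=\langle\eta^2x_u,\bar w_u\rangle+\frac12\sum_{t,t'}F_{tt'}(\eta_t-\eta_{t'})^2x_u(t)x_u(t').
\]
Sum over $1\le u\le n$. The first terms contribute $O(\|x_0\|_\infty\sum_j|c_j|(|j|+1/q))$. Since $\sum_t(\eta_{t+j}-\eta_t)^2\lesssim j^2q$, the second terms contribute $O(q\|x_0\|_2^2\sum_jj^2|F_{0j}|)$. Both bounds are $O(I(\mu)/q)$.
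\end{proof}

We call the column $w_u$ \emph{distant} if $u$ is at distance more than $n^{9/10}$ from $[1,n]$. By \eqref{model},
\begin{equation}\label{far}
\sum_{u\text{ distant}}\|w_u\|^2\le\sum_{|j|>n^{9/10}}|j|c_j^2=o(n^{-4}).
\end{equation}
Deleting the distant columns therefore changes $X/\sqrt p$ by $o_P(n^{-2})$ in Hilbert--Schmidt norm. This is negligible on the scales of Theorems \ref{thTW} and \ref{thP}. \emph{In the proofs of these two theorems we delete the distant columns}, so that $C$ has $n'\sim n$ columns and we are in the setting of Section \ref{secGen}. Here $\|C\|\to1$ by Szeg\H o's theorem. The deletion decreases each remaining $K_\mu(u,u)$ by a factor $1-O(n^{-4}/(\mu-1))$. Hence Lemma \ref{lemK} stays valid for $\mu-1\ge n^{-2}$.

\begin{lemma}\label{lemEdge}
Suppose that $n\tau\to\infty$. Let $h(y)=y+(4\kappa y)^{-1/2}$, which has the minimizer $y_*=(16\kappa)^{-1/3}$. Locally uniformly in $y>0$,
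\begin{equation}\label{hlimit}
\mu(1+p^{-1}\tr K_\mu)=1+\tau^2(h(y)+o(1))\qquad\text{for }\mu=1+\tau^2y .
\end{equation}
Moreover, $\mu_*-1\sim y_*\tau^2$, $\eps_1\to0$, and
\[
ps\sim(27\kappa/4)^{1/9}p^{5/9}n^{-2/9},\qquad p\lambda_*=\min_{\mu>1}\mu(p+nI(\mu))+o(ps).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lemK}, the functions $y\mapsto(\tau/n)\tr K_{1+\tau^2y}$ converge to $(4\kappa y)^{-1/2}$. This gives \eqref{hlimit} and, by convexity, the asymptotics of $\mu_*$. These functions are Stieltjes transforms of positive measures on $(-\infty,0]$, so their derivatives converge as well. Since $1-\sigma_k\le\mu_*-\sigma_k$, we obtain
\[
\sum_kb_k^3\sim\sum_k\frac{\sigma_k}{(\mu_*-\sigma_k)^3}\sim\tfrac12h''(y_*)\,n\tau^{-5}=3(\kappa/4)^{1/3}n\tau^{-5}.
\]
This is the formula for $ps$. It also shows that $\eps_1\lesssim\tau^{-2}/(ps)\lesssim(n\tau)^{-1/3}$. The convex function $\mu(p+nI(\mu))$ likewise attains its minimum at $1+(y_*+o(1))\tau^2$. When $\mu-1$ is of order $\tau^2$, it differs from $\mu(p+\tr K_\mu)$ by $O(\tau^{-2})=o(ps)$.
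\end{proof}

The next lemma is classical, see \cite{KMS}. We recall the argument because we need uniform convergence of the eigenvectors.

\begin{lemma}\label{lemModes}
Assume that $f$ is maximal only at $0$. Let $\psi_k$ be orthonormal eigenvectors of the Toeplitz matrix $\Sigma$. Then $k^2\lesssim n^2(1-\sigma_k)\lesssim k^2$, uniformly in $k\le n$. For fixed $k$ and a suitable choice of sign,
\[
n^2(1-\sigma_k)\to\kappa\pi^2k^2,\qquad\max_t|\sqrt n\,\psi_k(t)-\phi_k(t/n)|\to0 .
\]
\end{lemma}

\begin{proof}
Extend $x\in\R^n$ by zero, and let
\[
\mathcal E_n(x)=n^2\langle x,(1-\Sigma)x\rangle=\frac{n^2}{2\pi}\int_{-\pi}^\pi(1-f)|\hat x|^2 .
\]
Since $1-f(\theta)$ is comparable to $|1-e^{i\theta}|^2$, this form is comparable to $n^2\sum_t(x_{t+1}-x_t)^2$. The two-sided bound follows.

Associate with $x$ the piecewise linear function which takes the value $\sqrt n\,x_t$ at $t/(n+1)$. If $\|x\|=1$ and $\mathcal E_n(x)$ is bounded, these functions are bounded in $H_0^1(0,1)$. A subsequence then converges uniformly to some $\phi\in H^1_0(0,1)$. Substituting $\theta=\xi/n$ and using Fatou's lemma, we get $\liminf\mathcal E_n(x)\ge\kappa\int\phi'^2$. Conversely, $\mathcal E_n(x)\to\kappa\int\phi'^2$ if $x$ is obtained by sampling a function $\phi\in C_c^\infty(0,1)$. The minimax principle now gives the convergence of the eigenvalues. The limiting eigenvalues are simple, so the convergence of the eigenvectors follows by induction on $k$.
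\end{proof}

\subsection{Comparison with Gaussian noise}\label{secComp}

We use the setting of Section \ref{secGen}. The bounds on the resolvent which the comparison requires are built into the test function, so they need not be proved in advance.

\begin{proposition}\label{propComp}
Let $\lambda,\varsigma,d>0$ and $y\in\R^n$ depend on $n$. Suppose that, for some fixed $r\in(2,3]$,
\[
E|z_1|^r=O(1),\qquad p\,(p\varsigma)^{-r}\to0,\qquad d\,Ez_1^4/p\to0 .
\]
Fix $m\ge2$. On the event $\{S<\lambda\}$ put $Q=(\lambda-S)^{-1}$, $R=C^\T QC$ and
\[
T(S)=\Big(\tr(\varsigma Q)^2,\dots,\tr(\varsigma Q)^m,\ d^{-1}\sum_uR_{uu}^2,\ y^\T Qy\Big).
\]
Then, for every $\varphi\in C_c^\infty(\R^{m+1})$, the expectation $E\varphi(T(S))\1_{\{S<\lambda\}}$ changes by $o(1)$ if the noise is replaced by standard Gaussian noise.
\end{proposition}

\begin{proof}
We replace the rows one at a time and show that each step costs $o(1/p)$, uniformly. Write $S=S_0+xx^\T/p$ with $x=Cz$, and condition on $S_0$. Let $\varphi$ be supported in $[-A,A]^{m+1}$. Every component of $T$ is increasing in $S$. Hence the functional vanishes for all $z$, unless $S_0<\lambda$ and all components of $T(S_0)$ are at most $A$. We assume this, and let $Q$ and $R$ refer to $S_0$. Then
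\[
\|R\|_F\lesssim1/\varsigma,\qquad\sum_uR_{uu}^2\lesssim d,\qquad\tr R\lesssim\sqrt{n'd}=o(p).
\]

Call a quadratic form $\xi=z^\T Bz/p$ \emph{admissible} if $0\le B\lesssim R$. Its mean is $o(1)$ and does not depend on the law of $z$. The diagonal part of $\xi-E\xi$ has variance $O(d\,Ez_1^4/p^2)=o(1/p)$. By two applications of Burkholder's inequality, the off-diagonal part has $r$th absolute moment $O((\|B\|_F/p)^r)=o(1/p)$. With $\psi(a)=\min\{a^2,|a|^r\}$ we conclude that
\begin{equation}\label{psi}
E\psi(\xi-E\xi)=o(1/p).
\end{equation}
For two admissible forms we have
\begin{equation}\label{cov}
\mathrm{Cov}(\xi,\xi')=\frac{2\tr BB'+(Ez_1^4-3)\sum_uB_{uu}B'_{uu}}{p^2}=\frac{2\tr BB'}{p^2}+o(1/p).
\end{equation}
Both statements also hold for Gaussian $z$.

Let $\pi_u=R_{uu}^2/d$, so that $\sum_u\pi_u\le A$, and ignore the indices with $R_{uu}=0$. Since $\|\varsigma Q\|\le\sqrt A$, and by the Cauchy--Schwarz inequality, the following forms are admissible:
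\[
\xi_j=\frac{\varsigma^{j-1}x^\T Q^jx}p\quad(1\le j\le m+1),\qquad
\xi_0=\frac{(y^\T Qx)^2}p,\qquad
\eta_u=\frac{(Rz)_u^2}{pR_{uu}},\qquad
\xi_*=\sum_u\pi_u\eta_u .
\]
Put $\zeta=\sum_u\pi_u\eta_u^2$. By \eqref{cov}, $E\zeta$ is the same for both laws of $z$, up to $o(1/p)$. Since $E\eta_u\le\|R\|/p\lesssim1/(p\varsigma)$, we get $E\psi(\eta_u)=o(1/p)$ from \eqref{psi}. The function $a\mapsto\psi(\sqrt a)$ is comparable to a convex function. Jensen's inequality therefore gives
\begin{equation}\label{psizeta}
E\psi(\sqrt\zeta)=o(1/p).
\end{equation}

We have $S<\lambda$ if and only if $\xi_1<1$, and in this case
\[
(\lambda-S)^{-1}=Q+\frac{Qxx^\T Q}{p(1-\xi_1)}.
\]
The traces in $T(S)$ thus exceed those in $T(S_0)$ by fixed polynomials in the variables $\xi_j/(1-\xi_1)$, $j\ge2$. The last two components increase by
\[
\frac{2\xi_*}{1-\xi_1}+\frac{\zeta}{(1-\xi_1)^2}\qquad\text{and}\qquad\frac{\xi_0}{1-\xi_1}.
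\]
Hence $\varphi(T(S))\1_{\{S<\lambda\}}=H(\boldsymbol\xi,\zeta)$, where $\boldsymbol\xi=(\xi_*,\xi_0,\dots,\xi_{m+1})$. The function $H$ is bounded, and its derivatives up to order three are bounded on a neighborhood of $(E\boldsymbol\xi,0)$ of fixed size.

Expand $H$ at this point. Keep the terms of order at most two in $\boldsymbol\xi-E\boldsymbol\xi$, and the term linear in $\zeta$. Near the point the remainder is at most cubic in $|\boldsymbol\xi-E\boldsymbol\xi|+\sqrt\zeta$, and elsewhere it is at most quadratic. It is therefore $O(\psi(|\boldsymbol\xi-E\boldsymbol\xi|)+\psi(\sqrt\zeta))$, and by \eqref{psi} and \eqref{psizeta} its mean is $o(1/p)$. The means of the retained terms agree for the two laws up to $o(1/p)$.
\end{proof}

The next lemma converts traces into eigenvalues.

\begin{lemma}\label{lemTransfer}
For $i=1,2$, let $N_i$ be a random positive definite matrix and $U_i$ a random variable. Both are defined on an event $\Omega_i$, and all of these depend on $n$. Suppose that, for all $m$ and all $\varphi\in C_c^\infty(\R^m)$, the two expectations
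\[
E\varphi(U_i,\tr N_i^2,\dots,\tr N_i^m)\1_{\Omega_i},\qquad i=1,2,
\]
differ by $o(1)$. Suppose also that $\liminf P(\Omega_1,\ |U_1|\le A,\ \tr N_1^2\le A)\ge1-\delta$. Then the same bound holds for $i=2$, with $A+1$ in place of $A$. Moreover, let $g:[0,\infty)^k\to[0,1]$ be continuous, and let $g_i$ be its value at the $k$ largest eigenvalues of $N_i$. Then
\[
\limsup|Eg_1\1_{\Omega_1}-Eg_2\1_{\Omega_2}|\le\delta .
\]
\end{lemma}

\begin{proof}
Let $\chi:\R^2\to[0,1]$ be smooth, equal to one on $[-A,A]^2$, and supported in $[-A-1,A+1]^2$. Testing with $\chi(U_i,\tr N_i^2)$ gives the first claim. The nonincreasing nonnegative sequences with $\sum_jx_j^2\le A+1$ form a compact set in the product topology. On this set the power sums of degree at least three are continuous and separate points. By the Stone--Weierstrass theorem, $g$ is a uniform limit of polynomials in them. Hence the two expectations $Eg_i\chi\1_{\Omega_i}$ differ by $o(1)$. The remaining terms $Eg_i(1-\chi)\1_{\Omega_i}$ lie in $[0,\delta+o(1)]$.
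\end{proof}

We shall apply this to matrices of the form $N=s(\lambda_*+\ell s-S)^{-1}$ with a constant $\ell$. An eigenvalue $\lambda_*+sa$ of $S$ corresponds to the eigenvalue $1/(\ell-a)$ of $N$. A compactly supported continuous function of the $k$ largest rescaled eigenvalues of $S$ thus becomes a continuous function on $[0,\infty)^k$. Consequently, if for every $\delta>0$ the hypotheses hold with some $\ell$ and $A$, then convergence to $(\mathrm{TW}_j)$ passes from the first model to the second.

\subsection{The edge of the Gaussian model}\label{secGauss}

In this section the noise is Gaussian and $\eps_1\to0$. In an eigenbasis of $\Sigma$ we may write $S_{kl}=\sqrt{\sigma_k\sigma_l}\,g_k^\T g_l/p$, with independent standard Gaussian vectors $g_k\in\R^p$. The $p\times p$ matrix $\widetilde S=p^{-1}\sum_k\sigma_kg_kg_k^\T$ has the same nonzero eigenvalues as $S$. For a positive definite $p\times p$ matrix $D$ we put
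\[
T_1(D)=s(\tr D^{-1}-p/\mu_*),\qquad T_j(D)=\tr(sD^{-1})^j,\quad j\ge2 .
\]

\begin{proposition}\label{propGauss}
The conclusion of Theorem \ref{thGen} holds. Moreover, for every $\delta>0$ there are constants $\ell,A>0$ such that, with $D=\lambda_*+\ell s-\widetilde S$, the event
\[
\Omega=\{D>0,\ |T_1(D)|\le A,\ T_2(D)\le A\}
\]
satisfies $\liminf P(\Omega)\ge1-\delta$.
\end{proposition}

\begin{proof}
For $0\le\eps\le\eps_1$ and $g\in\R^p$ let
\[
J(\eps,g)=\eps s\Big(1-\frac{gg^\T}{1+\eps ps/\mu_*}\Big).
\]
For a finite family $\mathbf e=(e^{(j)})$ in $[0,\eps_1]$ put $D(\mathbf e)=\mu_*+\ell s+\sum_jJ(e^{(j)},g_j)$, with independent standard Gaussian vectors $g_j$. The family $(\eps_k)$ gives the matrix $\lambda_*+\ell s-\widetilde S$. Fix $\varphi\in C_c^\infty(\R^m)$, $m\ge2$, and let
\[
\Phi(D)=\varphi(T_1(D),\dots,T_m(D))\1_{\{D>0\}}.
\]
We show that $E\Phi(D(\mathbf e))$ essentially depends only on the second and third power sums of $\mathbf e$. We then match these sums with a constant family.

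\emph{Step 1: one summand.} We claim that there are uniformly bounded functions $L_2,L_3$ such that, uniformly over deterministic symmetric matrices $D$ and $\eps\le\eps_1$,
\begin{equation}\label{expand}
E\Phi(D+J(\eps,g))=\Phi(D)+\eps^2L_2(D)+\eps^3L_3(D)+O(\eps^4).
\end{equation}
Suppose that $\Phi(D+J)\ne0$ for some $\eps$ and $g$. Then $D+\eps s\ge D+J\ge cs$ for a constant $c>0$. For large $n$ it follows that $D>0$ and $D^{-1}\le2(D+J)^{-1}$, so $T_2(D)$ is bounded. The shift by $\eps s$ changes $T_1$ by at most $\eps T_2(D)$. By interlacing, the rank one term changes it by at most $1/c$. So $T_1(D)$ is bounded as well. It therefore suffices to prove \eqref{expand} for $D>0$ with $|T_1(D)|$ and $T_2(D)$ below a fixed constant. For all other $D$ we take $L_2=L_3=0$.

Put $N_\eps=s(D+\eps s)^{-1}=N_0(1+\eps N_0)^{-1}$ and $Y_\eps=g^\T N_\eps g-ps/\mu_*$. If $\eps Y_\eps<1$, then $D+J>0$ and
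\[
s(D+J(\eps,g))^{-1}=N_\eps+\frac{\eps}{1-\eps Y_\eps}N_\eps gg^\T N_\eps .
\]
Thus $T_j(D+J)-T_j(D+\eps s)$ is a fixed polynomial in $\eps/(1-\eps Y_\eps)$ and the forms $g^\T N_\eps^ig$, $i\ge2$.

Let $\Xi=1+|Y_0|+g^\T N_0^2g$. We have $EY_0=T_1(D)$ and $\mathrm{Var}\,Y_0=2T_2(D)$, so all moments of $\Xi$ are bounded. Also $|Y_\eps|\le\Xi$. On the event $\{\eps\Xi\le1/2\}$ the function $a\mapsto\Phi(D+J(a,g))$ is therefore smooth on $[0,\eps]$, and its first four derivatives are bounded by a fixed polynomial in $\Xi$. The complementary event has probability $O(\eps^i)$ for every $i$. The first derivative at $a=0$ is linear in $1-gg^\T$, so its mean is zero. Taylor's formula gives \eqref{expand}.

\emph{Step 2: matching.} Let $M=(\sum_k\eps_k^2)^3$ and $\bar\eps=M^{-1/3}$. Then $\bar\eps\le\eps_1$, so $M\to\infty$, and $M\le n$ by H\"older's inequality. The measures $\nu_0=\sum_k\delta_{\eps_k}$ and $\nu_1=M\delta_{\bar\eps}$ have the same second and third moments. Let $\Pi_a$ be a Poisson process with intensity $(1-a)\nu_0+a\nu_1$. Differentiating the Poisson probabilities and using \eqref{expand}, we find
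\[
\frac d{da}E\Phi(D(\Pi_a))=\int E\big[\Phi(D(\Pi_a)+J(\eps,g))-\Phi(D(\Pi_a))\big](\nu_1-\nu_0)(d\eps)=O(\eps_1).
\]

To pass from $(\eps_k)$ to $\Pi_0=(\eps_k')$, order both families decreasingly, pad them with zeros, and exchange their terms one at a time. By \eqref{expand}, the cost is
\[
O\Big(E\sum_k|\eps_k^2-\eps_k'^2|+\eps_1\Big).
\]
Let $n(x)=\#\{k:\eps_k^2>x\}\le x^{-3/2}$. The corresponding count $\tilde n(x)$ for $\Pi_0$ is Poisson with mean $n(x)$. Hence
\[
E\sum_k|\eps_k^2-\eps_k'^2|=\int_0^{\eps_1^2}E|n(x)-\tilde n(x)|\,dx\le\int_0^{\eps_1^2}x^{-3/4}\,dx\to0 .
\]
Similarly, replacing $\Pi_1$ by $M'=\lfloor M\rfloor$ copies of $\bar\eps$ costs $O(\bar\eps^2\sqrt M+\bar\eps)=o(1)$. Let $D_1$ be the matrix of this constant family. We have shown that
\begin{equation}\label{GG}
E\Phi(\lambda_*+\ell s-\widetilde S)-E\Phi(D_1)\to0 .
\end{equation}

\emph{Step 3: the white model.} Put $\rho=\sqrt{M/p}$, which tends to zero, and $\tilde s=\sqrt p\,M^{-1/6}$. By \eqref{basic}, $ps\bar\eps=\mu_*/\rho$ and $ps=\mu_*\tilde s$. Substitution gives
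\[
D_1=\frac{\mu_*}{p(1+\rho)}\,(\lambda'-W),\qquad W=\sum_{j=1}^{M'}g_jg_j^\T,\qquad\lambda'=(\sqrt p+\sqrt{M'})^2+(\ell+o(1))\tilde s .
\]
In view of \eqref{white}, \eqref{GG} and Lemma \ref{lemTransfer}, it remains to show that $T_1(D_1)$ and $T_2(D_1)$ are bounded in probability on the event $\{\|W\|\le\lambda'-2\tilde s\}$. For large $\ell$ this event has probability close to one.

We use a loop equation, as in \cite{Joh}. The nonzero eigenvalues $x_i$ of $W$ have a density proportional to
\[
\prod_ix_i^{(p-M'-1)/2}e^{-x_i/2}\prod_{i<j}|x_i-x_j|.
\]
Let $\chi$ be the piecewise linear function of $\max_ix_i$ which equals one below $\lambda'-2\tilde s$ and zero above $\lambda'-\tilde s$. Multiply the density by $\chi\,x_i/(\lambda'-x_i)$, differentiate in $x_i$, integrate, and sum over $i$. The result is zero. With $P_j=\sum_i(\lambda'-x_i)^{-j}$ and $a=(\lambda'-p+M'+1)/(2\lambda')$, this identity reads
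\[
E\,\chi\,\big[(P_1-a)^2+P_2+M'/\lambda'-a^2\big]=O(\tilde s^{-2}),
\]
where the right side comes from the derivative of $\chi$. The formula for $\lambda'$ gives
\[
a^2-\frac{M'}{\lambda'}=O\Big(\frac{\sqrt{pM}\,\tilde s}{p^2}\Big)=O(\tilde s^{-2}),\qquad
a+\frac{p-M'}{\lambda'}=\frac1{1+\rho}+O(1/\tilde s).
\]
Hence $E\chi[(P_1-a)^2+P_2]=O(\tilde s^{-2})$. This proves the claim, because $\tilde s^2\le p$ and
\[
T_1(D_1)=(1+\rho)\tilde s\Big(P_1+\frac{p-M'}{\lambda'}-\frac1{1+\rho}\Big),\qquad
T_2(D_1)=(1+\rho)^2\tilde s^2\Big(P_2+\frac{p-M'}{\lambda'^2}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemRes}
Fix $\ell$, $A$ and $\Omega$ as in Proposition \ref{propGauss}. Let $\lambda\ge\lambda_*+\ell s$ with $\lambda\to1$. On $\Omega$ put $Q=(\lambda-S)^{-1}$ and $\hat\mu=p/\tr(\lambda-\widetilde S)^{-1}$. Then
\[
\mu_*-o(\mu_*-\sigma_1)\le\hat\mu\le\lambda .
\]
There are events $\Omega'\subset\Omega$ with $P(\Omega\setminus\Omega')\to0$ on which, in the eigenbasis of $\Sigma$,
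\begin{equation}\label{Qkk}
Q_{kk}=\frac{1+o(1)}{\hat\mu-\sigma_k}\qquad\text{uniformly in }k .
\end{equation}
Moreover, uniformly over deterministic $y\in\R^n$,
\begin{equation}\label{Qoff}
E\Big(\sum_{k\ne l}y_ky_lQ_{kl}\Big)^2\1_{\Omega'}\lesssim\eps_1^2\big(y^\T(\mu_*-\Sigma)^{-1}y\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $H=(\lambda-\widetilde S)^{-1}$. On $\Omega$ we have $p/\lambda\le\tr H\le p/\mu_*+A/s$. Since $1/(ps)\lesssim\eps_1(\mu_*-\sigma_1)$, the bounds on $\hat\mu$ follow.

Let $H^{(k)}$ and $H^{(kl)}$ be the resolvents obtained by removing the indicated summands from $\widetilde S$. On $\Omega$ they are positive definite and at most $H$, so their Hilbert--Schmidt norms are at most $\sqrt A/s$. Interlacing gives $0\le\tr H-\tr H^{(k)}\le\sqrt A/s$. Schur's complement formula yields
\[
Q_{kk}=\frac1{\lambda(1-\sigma_k\,g_k^\T H^{(k)}g_k/p)},\qquad
|Q_{kl}|\le\lambda\sqrt{\sigma_k\sigma_l}\,Q_{kk}Q_{ll}\,\frac{|g_k^\T H^{(kl)}g_l|}p\quad(k\ne l).
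\]
Conditioning on $H^{(k)}$, we get $E|g_k^\T H^{(k)}g_k/p-1/\hat\mu|^4\1_\Omega\lesssim(ps)^{-4}$. Hence
\[
E\max_kb_k^4\,\big|g_k^\T H^{(k)}g_k/p-1/\hat\mu\big|^4\1_\Omega\lesssim\sum_k\eps_k^4\le\eps_1 .
\]
Let $\Omega'$ be the part of $\Omega$ on which this maximum is at most $\sqrt{\eps_1}$. Then \eqref{Qkk} holds on $\Omega'$.

The event $\Omega'$ is invariant under the sign changes $g_k\mapsto-g_k$. The variables $Q_{kl}\1_{\Omega'}$, $k<l$, are therefore orthogonal. Conditioning on $H^{(kl)}$ gives
\[
EQ_{kl}^2\1_{\Omega'}\lesssim\frac{\sigma_k\sigma_l}{(ps)^2(\mu_*-\sigma_k)^2(\mu_*-\sigma_l)^2}\lesssim\frac{\eps_1^2}{(\mu_*-\sigma_k)(\mu_*-\sigma_l)},
\]
and \eqref{Qoff} follows.
\end{proof}

\subsection{Proofs of Theorems \ref{thGen} and \ref{thTW}}\label{secTW}

\begin{proof}[Proof of Theorem \ref{thGen}]
Take $\lambda=\lambda_*+\ell s$, $\varsigma=s$, $y=0$, $r=3$ and $d=\sum_uK_{\mu_*}(u,u)^2$. The hypotheses of Proposition \ref{propComp} hold by \eqref{gencond} and \eqref{basic}. For Gaussian noise we have $\tr(sQ)^2\le A$ on $\Omega$. Lemma \ref{lemRes}, applied to the columns of $C$, gives $E\sum_uR_{uu}^2\1_{\Omega'}\lesssim d$. We can therefore use Lemma \ref{lemTransfer} with $U=d^{-1}\sum_uR_{uu}^2$. It transfers the limit in Proposition \ref{propGauss} to the given noise.
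\end{proof}

We return to the model \eqref{model}, with the distant columns deleted. Given a level $u_n\to\infty$, call a noise variable \emph{large} if its modulus exceeds $u_n$, and put $m_n=npP(|Z|>u_n)$. Condition on the positions of the large variables. The other variables are then iid and can be written as $\bar m+\bar\sigma z$, where $z$ has mean zero and variance one. By Karamata's theorem, $E|z|^r$ is bounded for every $r<\alpha$, and
\begin{equation}\label{trunc}
|\bar m|\lesssim\frac{u_nm_n}{np},\qquad|1-\bar\sigma|\lesssim\frac{u_n^2m_n}{np}\to0,\qquad Ez^4\lesssim\frac{u_n^4m_n}{np}.
\end{equation}
To \emph{standardize} the noise, we subtract $\bar m$ from the variables which are not large and then divide all variables by $\bar\sigma$. This shifts the singular values of $X/\sqrt p$ by $O(\sqrt n\,|\bar m|)$ and multiplies them by $1/\bar\sigma$.

We also note that
\begin{equation}\label{alpha}
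n\tau\to\infty\ \text{ and }\ v=O(\tau)\qquad\text{imply}\qquad\alpha\ge10/3 .
\end{equation}
Indeed, $p\le n^4$ for large $n$, so that $a_{np}^2\lesssim n^{1/3}p^{2/3}\le(np)^{3/5}$.

\begin{proof}[Proof of Theorem \ref{thTW}]
Choose $u_n$ with $a_{np}=o(u_n)$ and $u_n^2=o(p\tau)$. Then $m_n\to0$, so with probability tending to one no variable is large. By \eqref{trunc}, $\sqrt n\,|\bar m|+|1-\bar\sigma|=o(\tau/n)$. By Lemma \ref{lemEdge}, $s$ is of order $(n\tau)^{1/3}\tau/n$. We may therefore standardize.

The third moment of $z$ is bounded by \eqref{alpha}. Lemmas \ref{lemK} and \ref{lemEdge} give $\eps_1\to0$ and
\[
\frac{Ez^4}p\sum_uK_{\mu_*}(u,u)^2\lesssim\frac{nEz^4}{p\tau^2}\lesssim m_n\Big(\frac{u_n^2}{p\tau}\Big)^2\to0 .
\]
Hence Theorem \ref{thGen} applies, and Lemma \ref{lemEdge} identifies the centering and the scaling.
\end{proof}

\subsection{Proof of Theorem \ref{thP}}

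In this section $nv\to\infty$ and $\tau/v\to t<\infty$. Put
\[
\omega=\min\{v,v^2\},\qquad x_*=(2\kappa)^{1/3}t,\qquad\Lambda(w)=\Theta(w)\Big(1+\frac n{pw}\Big).
\]
By \eqref{Theta}, $\Lambda(xv)-1$ is of order $\omega$ for each fixed $x>0$. If $v\to0$, then
\begin{equation}\label{Lambda}
\Lambda(xv)-1\sim v^2\Big(\frac{x^2}{4\kappa}+\frac{t^3}x\Big).
\end{equation}
The last factor decreases for $x<x_*$ and increases for $x>x_*$.

\begin{lemma}\label{lemOut}
Let the noise $z$ have mean zero, variance one and a bounded $r$th moment for some $r>2$, and suppose that $nEz^4=o(pv^2)$. Fix $x>x_*$ and let $\lambda-1\sim\Lambda(xv)-1$. Then $P(S<\lambda)\to1$, and $R=C^\T(\lambda-S)^{-1}C$ satisfies
\[
\|R\|_F^2=O_P\Big(\frac n{v\omega}\Big),\qquad\sum_uR_{uu}^2=O_P\Big(\frac n{v^2}\Big),\qquad vR_{UU}\stackrel P\longrightarrow\frac1x .
\]
Here $U$ is a uniformly distributed column index, independent of $S$.
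\end{lemma}

\begin{proof}
Let $\mu=\Theta(xv)$. By Lemma \ref{lemK}, $vK_\mu(u,u)\to1/x$ uniformly on a set which contains all but $o(n)$ of the indices. Fix a sequence of indices $u$ in this set. We use Proposition \ref{propComp} with
\[
\varsigma^2=v\omega/n,\qquad d=n/v^2,\qquad y=\sqrt v\,w_u .
\]
Its hypotheses hold because $(p\varsigma)^2=pv\omega/\tau^3\ge cp$ for some $c>0$. It therefore suffices to show, for Gaussian noise, that $P(S<\lambda)\to1$, that $\varsigma^2\tr Q^2$ and $d^{-1}\sum_{u'}R_{u'u'}^2$ are bounded in probability, and that $vR_{uu}\to1/x$ in probability.

First let $t=0$, so that $\lambda-1\sim\mu-1$. By \cite[Theorem 4]{KL}, the sample covariance matrix $\widehat V$ of $p$ independent $N(0,V)$ vectors satisfies
\[
E\|\widehat V-V\|\lesssim\sqrt{\|V\|\tr V/p}+\tr V/p .
\]
For $V=\Sigma(\lambda-\Sigma)^{-1}$ we have $\|V\|\lesssim1/\omega$ and $\tr V\lesssim n/v$, so the right side tends to zero. Hence $Q=(1+o_P(1))(\mu-\Sigma)^{-1}$ in the sense of quadratic forms. All claims now follow from Lemma \ref{lemK}.

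Now let $t>0$. Then $v$ is of order $\tau$, and $n\tau\to\infty$. We have $\lambda=1+\tau^2(h(y_0)+o(1))$ and $\mu-1\sim\tau^2y_0$, where $y_0=x^2/(4\kappa t^2)>y_*$. By Lemma \ref{lemEdge} and Proposition \ref{propGauss}, there is $c>0$ such that $P(S\le\lambda-c\tau^2)\to1$. We work on the event $\Omega'$ of Lemma \ref{lemRes}, whose probability can be made arbitrarily close to one. Write $\hat\mu=1+\tau^2\hat y$. Then $\hat y$ is bounded and $\hat y\ge y_*-o(1)$. Since $S$ and $\widetilde S$ have the same nonzero eigenvalues,
\[
\lambda p/\hat\mu-p=\lambda\tr Q-n .
\]
Inserting \eqref{Qkk} and \eqref{hlimit}, we find $h(\hat y)=h(y_0)+o(1)$. Hence $\hat y\to y_0$. It follows that $\tr Q\lesssim n/\tau$, and thus $\tr Q^2\lesssim n/\tau^3$. The claims on the diagonal of $R$ follow from \eqref{Qkk}, \eqref{Qoff} and Lemma \ref{lemK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thP}]
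Choose $u_n=o(a_{np})$ such that $m_n\to\infty$, but so slowly that
\begin{equation}\label{slow}
m_n^2\Big(\frac1{n\min\{1,v\}}+\frac n{pv}\Big)\to0 .
\end{equation}
Since $\alpha<4$, \eqref{trunc} and Potter's bounds give $nEz^4/(pv^2)\lesssim m_n(u_n/a_{np})^4\to0$. By \eqref{trunc} and \eqref{slow}, standardizing changes eigenvalues of $S$ of size $O(1+v)$ by $o(\omega)$. We may therefore standardize.

With probability tending to one there are $N\le2m_n$ large variables, and they lie in distinct rows. Denote them by $Z_1,\dots,Z_N$, in order of decreasing modulus. Their column indices $U_1,\dots,U_N$ are then independent and uniform. By \eqref{rv} and Karamata's theorem,
\begin{equation}\label{extremes}
a_{np}^{-2}Z_j^2\dto\Gamma_j^{-2/\alpha},\qquad
\lim_{J\to\infty}\limsup_{n\to\infty}P\Big(\sum_{j>J}a_{np}^{-4}Z_j^4>\delta\Big)=0\quad\text{for }\delta>0 .
\end{equation}
Write
\[
S=S_0+\frac1p\sum_{j\le N}\mathbf x_j\mathbf x_j^\T,\qquad\mathbf x_j=Z_jw_{U_j}+\mathbf x_j' .
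\]
Here $S_0$ collects the rows without a large variable. It is conditionally independent of the $\mathbf x_j$.

Fix $x>x_*$ and let $\lambda=\Lambda(xv)$. Since $\lambda N/p=o(\omega)$, Lemma \ref{lemOut} applies to $S_0$, which has $p-N$ rows. Let $Q$ and $R$ refer to $S_0$. On $\{S_0<\lambda\}$, the number of eigenvalues of $S$ above $\lambda$ equals the number of eigenvalues above one of the Gram matrix $(\mathbf x_j^\T Q\mathbf x_l/p)_{j,l\le N}$. By \eqref{slow},
\[
\sum_j\mathbf x_j'^\T Q\mathbf x_j'/p=O_P(m_n\tr R/p)=O_P\Big(\frac{m_nn}{pv}\Big)=o_P(1).
\]
So it suffices to study the matrix with entries $a_{np}^{-2}Z_jZ_l\,vR_{U_jU_l}$. The squared Hilbert--Schmidt norm of its off-diagonal part is
\[
O_P\big(m_n^2v^2\|R\|_F^2/n^2\big)=O_P\big(m_n^2v/(n\omega)\big)=o_P(1).
\]
The sum of the squares of its diagonal entries with $j>J$ has conditional mean $O_P(1)\sum_{j>J}a_{np}^{-4}Z_j^4$. For fixed $j$, the $j$th diagonal entry is $a_{np}^{-2}Z_j^2/x+o_P(1)$. Together with \eqref{extremes} this shows that, for all $x_1,\dots,x_k>x_*$,
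\[
P\big(\lambda_{(j)}/p\le\Lambda(x_jv),\ j\le k\big)\to P\big(\Gamma_j^{-2/\alpha}\le x_j,\ j\le k\big).
\]

If $t=0$, which includes (i) and (ii), the theorem follows from \eqref{Theta} and \eqref{Lambda}. If $t>0$, we also need a lower bound at $x_*$. By \eqref{alpha} and the bound on $Ez^4$, Theorem \ref{thGen} appl
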